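\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{qn}[equation]{Question}
\newtheorem{slogan}[equation]{Slogan}

\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\sfD{\mathsf{D}}
\def\mcE{\mathcal{E}}
\def\ev{\mathrm{ev}}
\def\odd{\mathrm{odd}}
\def\Re{R^{\mathrm{e}}}
\def\HH{\mathrm{HH}}
\newcommand{\kos}[1]{k/\!\!/#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
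\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\level}{level}

\title[Derived complete intersections]{Proxy-smallness detects \\ derived complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complete intersection, elliptic space, Hochschild cohomology, homotopy Lie algebra, proxy-small object}
\subjclass[2020]{13D09 (primary); 16E40, 18G80, 55P62 (secondary)}

\begin{document}

\begin{abstract}
\noindent We show that a connected commutative dg algebra has a finite minimal model if and only if all of its modules with finite dimensional homology are proxy-small. This extends Pollitz's characterization of complete intersections to derived rings and to rational homotopy theory. For algebras with finite dimensional homology it determines when the diagonal is proxy-small. We deduce that a proxy-small diagonal forces finite generation of Hochschild cohomology in positive characteristic, and show that it does not in characteristic zero.
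\end{abstract}

\maketitle

\section{Introduction}

A local ring is regular exactly when every complex with finitely generated homology is small. Dwyer, Greenlees, and Iyengar showed that over a complete intersection every such complex is proxy-small \cite{DGIfin}, and Pollitz proved the converse \cite{Pol}. There is a parallel statement about the diagonal bimodule \cite{Letz,BILP}. On the strength of these results Briggs, Iyengar, and Stevenson proposed to call a commutative ring spectrum complete intersection if its diagonal is proxy-small \cite[Section~7]{BIS}. They noted that rationally elliptic spaces give examples. They then asked where the definition sits among the notions of complete intersection in \cite{Gre}, and how it is related to finite generation of Hochschild cohomology. The aim of this article is to identify the objects that the definition describes, for strictly commutative dg algebras.

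Let $R$ be a commutative dg algebra over a field $k$ which is either connective with $H_0(R)=k$, or is a simply connected cochain algebra. Our main result, Theorem~\ref{thm:main}, says that every module with finite dimensional homology is proxy-small if and only if the minimal model of $R$ has finitely many generators. When $H(R)$ is finite dimensional this is also equivalent to proxy-smallness of the diagonal, and to polynomial growth of $\Ext_R(k,k)$. Thus the new definition agrees with the growth condition in \cite{Gre}; for that condition see also \cite{GHS,BL}. In particular, a simply connected finite complex is rationally elliptic if and only if its diagonal is proxy-small, and Pollitz's theorem holds for rational cochains.

The known proofs for rings use the cohomology operators of degree two attached to the defining equations. These cannot suffice here, since a derived complete intersection may have generators in arbitrarily high degrees and the corresponding operators need not commute. We keep Pollitz's idea of intersecting the supports of cones on $k$, but replace the support variety by a sequence of characteristic varieties, one for each finite stage of the minimal model. The point is that their codimensions are bounded independently of the stage. This leads to Theorem~\ref{thm:intersection}, which also sharpens what was known for rings: over any local ring, the even classes of the homotopy Lie algebra having a proxy-small cone span a space of dimension at most the codepth (Corollary~\ref{cor:local}).

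In the final section we settle one half of the question on Hochschild cohomology for algebras with finite dimensional homology. A proxy-small diagonal implies finite generation in positive characteristic (Theorem~\ref{thm:hh}), and does not in characteristic zero (Example~\ref{ex:heisenberg}). We do not treat the opposite implication. Nor do our methods reach commutative ring spectra without a strictly commutative model, such as mod $p$ cochains at small primes.

\section{Minimal models revisited}\label{sec:models}

Let us fix a field $k$. For a graded vector space $V$ we write $k[V]$ for the tensor product of the symmetric algebra on $V^\ev$ and the exterior algebra on $V^\odd$. Throughout, $R=k[V]$ is a \emph{minimal model}. This means that $V$ is finite dimensional in each degree, that $R$ has a differential with $d(V)\subseteq (V)^2$, and that we are in one of two cases:
\begin{itemize}
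\item the \emph{chain case}, where $V$ lies in homological degrees $\geq 1$;
\item the \emph{cochain case}, where $V$ lies in cohomological degrees $\geq 2$ and $\operatorname{char}k\neq 2$.
\end{itemize}
Any strictly commutative dg $k$-algebra whose homology is of finite type and is connected, respectively simply connected, is quasi-isomorphic to such a model. All of the properties we study are invariant under quasi-isomorphism. We measure degrees so that $V$ is positively graded in both cases.

We write $\sfD(R)$ for the derived category of dg modules, and all tensor products of modules are derived. The enveloping algebra $\Re=R\otimes_kR$ is again a minimal model, and $\Delta$ denotes $R$ viewed as an $\Re$-module.

\begin{defn}[\cite{DGIdual,DGIfin}]
A non-zero module $M$ is \emph{virtually small} if $\thick(M)$ contains a non-zero compact object $P$. It is \emph{proxy-small} if $P$ can be chosen with $M\in\loc(P)$. The zero module is regarded as having both properties.
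\end{defn}

We call a module \emph{finite} if its total homology is finite dimensional. Truncation gives a finite module a filtration whose subquotients are its homology groups, with trivial action. So the finite modules are precisely the objects of $\thick(k)$. Following \cite{ABIM}, the \emph{level} of a finite module $M$ is the least $\ell$ such that $M$ is a retract of a module with an $\ell$-step filtration by finite sums of shifts of $k$. It is at most the number of degrees in which $H(M)$ is non-zero.

A module that is finite or compact has a minimal semifree resolution. Hence $k\otimes_RM\neq 0$ for any non-zero such module $M$.

\begin{lem}\label{lem:hopkins}
Let $P$ be a non-zero compact module. Then $\loc(P)$ contains every finite module, and $\thick(P)$ contains every module which is both finite and compact. In particular, a finite module is proxy-small as soon as it is virtually small.
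\end{lem}
\begin{proof}
The object $k\otimes_RP$ lies in $\loc(P)$ and is a non-zero sum of shifts of $k$. This gives the first assertion. The second follows because the compact objects of $\loc(P)$ are those of $\thick(P)$, by \cite[Lemma~2.2]{Nee}.
\end{proof}

The remaining input is the homotopy Lie algebra. There is a graded Lie algebra $L$, whose underlying space is the graded dual of a shift of $V$ by one, and an isomorphism of algebras
\begin{equation}\label{eq:lie}
\Ext_R(k,k)\cong U(L)
\end{equation}
which is natural in the minimal model; see \cite{Avr84,AH,Hal92} and \cite[Section~10]{Avr98}. Note that $L^\ev$ is dual to $V^\odd$. For a non-zero homogeneous element $\alpha\in L^\ev$ we denote by $\kos\alpha$ the cone of the corresponding map from $k$ to a shift of $k$. It is a finite module with two dimensional homology.

The generators of degree at most $n$ span a sub dg algebra $R_n\subseteq R$, which is again a minimal model. Its homotopy Lie algebra $L_n$ is finite dimensional. Under \eqref{eq:lie}, restriction along $R_n\to R$ is induced by the surjection $L\to L_n$ dual to the inclusion of generators. Given finitely many degrees, this map is bijective in those degrees once $n$ is large enough.

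\section{Detecting thick subcategories}

Fix $n$ and set $U=U(L_n)=\Ext_{R_n}(k,k)$. By the Poincar\'e--Birkhoff--Witt theorem, the filtration of $U$ by word length has
\[
\gr U\cong \Sym(L_n^\ev)\otimes_k\Lambda(L_n^\odd).
\]
This is a finite free module over the central polynomial ring $\Sym(L_n^\ev)$. In particular, $U$ is noetherian.

We use the standard theory of good filtrations, for which see \cite[Chapter~2]{Bjo}. If $N$ is a finitely generated graded $U$-module, then the support of $\gr N$ in $\Spec\Sym(L_n^\ev)$ is independent of the choice of good filtration. It is called the characteristic variety of $N$. In a short exact sequence the variety of the middle term is the union of the other two. Moreover, $\Ext^i_U(N,U)$ vanishes whenever $\Ext^i_{\gr U}(\gr N,\gr U)$ does.

If $M$ is a finite $R$-module then it lies in $\thick(k)$ over $R_n$ too. So $\Ext_{R_n}(M,k)$ is a finitely generated left $U$-module and we can make the following definition.

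\begin{defn}
The \emph{$n$th support variety} of a finite $R$-module $M$ is the characteristic variety $\Ch_n(M)\subseteq\Spec\Sym(L_n^\ev)$ of $\Ext_{R_n}(M,k)$.
\end{defn}

\begin{rem}
In the chain case $R_1$ is an exterior algebra and $U(L_1)$ is the polynomial ring of degree two cohomology operators. Thus $\Ch_1$ is the kind of support used in \cite{Pol,BGP22}. For larger $n$ the algebra $U$ is typically not commutative, and it need not act on $\sfD(R)$.
\end{rem}

\begin{lem}\label{lem:hyperplane}
Let $\alpha\in L^\ev$ be homogeneous with non-zero image in $L_n$. Then this image vanishes on $\Ch_n(M)$ for every $M\in\thick(\kos\alpha)$.
\end{lem}
\begin{proof}
The finite modules $M$ for which $\Ch_n(M)$ lies in a given closed set form a thick subcategory, by the long exact sequence in $\Ext$. So it is enough to treat $M=\kos\alpha$. Write $\alpha$ also for the image in $L_n$. The map defining $\kos\alpha$ induces right multiplication by $\alpha$ on $U$. This is injective, since $\alpha$ is a non-zero-divisor in $\gr U$. Hence $\Ext_{R_n}(\kos\alpha,k)$ is a shift of $U/U\alpha$, whose associated graded module is $\gr U/(\alpha)$.
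\end{proof}

Next we show that these varieties cannot be too small. The argument is of the same kind as the depth theorem of \cite{FHJLT} and the new intersection theorem of \cite{ABIM}. For bounds of this nature on degree two supports see \cite{BGP24}.

\begin{lem}\label{lem:grade}
Let $M$ be a non-zero finite $R$-module and set $N=\Ext_{R_n}(M,k)$. If $\Ext^i_U(N,U)=0$ for all $i<r$, then $\level M\geq r+1$.
\end{lem}
\begin{proof}
Let $\mcE=\RHom_{R_n}(k,k)$, so that $H(\mcE)=U$. The functor $\RHom_{R_n}(-,k)$ is a duality between $\thick(k)\subseteq\sfD(R_n)$ and the compact $\mcE$-modules. Thus $X_0=\RHom_{R_n}(M,k)$ is a non-zero compact $\mcE$-module with homology $N$. Suppose that $\level M\leq r$. Then $X_0$ is a retract of a module built in $r$ steps from free $\mcE$-modules. By the ghost lemma, any composite of $r$ maps which starts at $X_0$, and in which each map is zero on homology, is zero.

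Choose a free resolution $\cdots\to F_1\to F_0\to N$ over $U$, and realize it by triangles
\[
P_s\longrightarrow X_s\longrightarrow X_{s+1}\longrightarrow\Sigma P_s .
\]
Here $P_s$ is a free $\mcE$-module with homology $\Sigma^sF_s$, the homology of $X_s$ is a shift of the $s$th syzygy of $N$, and $X_s\to X_{s+1}$ is zero on homology.

We claim that every map $f\colon X_0\to\Sigma^j\mcE$ factors through $X_r$. Suppose that $f$ extends to $f_s\colon X_s\to\Sigma^j\mcE$ for some $s<r$. Then $H(f_s)$ represents an element of $\Ext^s_U(N,U)$, and this group is zero. If $s=0$ it follows that $H(f_s)=0$. If $s>0$ it follows that $H(f_s)$ is induced by a composite $X_s\to\Sigma P_{s-1}\to\Sigma^j\mcE$. This composite vanishes on $X_{s-1}$, so after subtracting it from $f_s$ we may again assume $H(f_s)=0$. Now $f_s$ vanishes on $P_s$ and therefore extends to $X_{s+1}$. This proves the claim.

The map $X_0\to X_r$ is zero, so $X_0$ has no non-zero maps to shifts of $\mcE$. As $X_0\in\thick(\mcE)$, its identity map is then zero, which is a contradiction.
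\end{proof}

We can now prove the statement on which everything else rests. The stage $n$ does not appear in it.

\begin{thm}\label{thm:intersection}
Let $\alpha_1,\dots,\alpha_r$ be linearly independent homogeneous elements of $L^\ev$. Then every non-zero object of
\[
\thick(\kos{\alpha_1})\cap\cdots\cap\thick(\kos{\alpha_r})
\]
has level at least $r+1$.
\end{thm}
\begin{proof}
Let $M$ be such an object. Take $n$ large enough that the $\alpha_i$ remain linearly independent in $L_n$, and choose a good filtration on $N=\Ext_{R_n}(M,k)$. By Lemma~\ref{lem:hyperplane} there is an $m$ such that $\alpha_1^m,\dots,\alpha_r^m$ annihilate $\gr N$. These elements form a central regular sequence in $\gr U$, so $\Ext^i_{\gr U}(\gr N,\gr U)=0$ for $i<r$. Hence $\Ext^i_U(N,U)=0$ for $i<r$, and Lemma~\ref{lem:grade} applies.
\end{proof}

\begin{ex}
The bound is sharp. Let $R$ be an exterior algebra on $r$ odd generators with zero differential,and let $\alpha_1,\dots,\alpha_r$ be a homogeneous basis of $L$. The powers of the augmentation ideal show that $\level R\leq r+1$. By Lemma~\ref{lem:hopkins} and Theorem~\ref{thm:main} below, $R$ lies in each $\thick(\kos{\alpha_i})$.
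\end{ex}

The theorem controls the odd generators of $R$. The even ones are then easily dealt with.

\begin{lem}\label{lem:even}
If $k$ is virtually small and $V^\odd$ is finite dimensional, then so is $V$.
\end{lem}
\begin{proof}
Let $K$ be a non-zero module which is finite and compact, and choose $n$ such that $R_n$ contains $V^\odd$. Then $F=k\otimes_{R_n}R$ is a polynomial ring on the generators of degree greater than $n$. These are all even, so $F$ has zero differential. The module
\[
k\otimes_{R_n}K\cong F\otimes_RK
\]
is compact over $F$, and it is non-zero because $k\otimes_RK\neq0$. Its homology is dual to the finitely generated $U(L_n)$-module $\Ext_{R_n}(K,k)$, and so has polynomial growth.

On the other hand, a compact $F$-module is extended from the polynomial ring on finitely many of the variables. Its homology is therefore free over the polynomial ring on the remaining ones. If infinitely many remained, the homology would grow faster than any polynomial.
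\end{proof}

\section{Building compact bimodules}\label{sec:build}

In this section we assume that $V$ is finite dimensional, and we show that $\Delta$ is virtually small. For elliptic spaces this is deduced in \cite{BIS} from the results of \cite{GHS}. We give a direct argument, since we need the chain case and do not assume that $H(R)$ is noetherian.

Let $v_1,\dots,v_m$ be a basis of $V$ ordered by degree, and set $S_j=k[v_1,\dots,v_j]$. We begin by recalling Tate's resolution of the diagonal. Suppose that we have constructed a surjective quasi-isomorphism
\[
T_{j-1}=(S_{j-1}\otimes_kS_{j-1})\langle t_1,\dots,t_{j-1}\rangle\longrightarrow S_{j-1}
\]
extending the multiplication, where the $t_i$ are exterior or divided power variables according to their parity. Its kernel is acyclic, so $dv_j\otimes1-1\otimes dv_j=db_j$ for some $b_j$ in the kernel. Adjoin $v_j\otimes1$ and $1\otimes v_j$, and then a variable $t_j$ with
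\[
dt_j=z_j=v_j\otimes1-1\otimes v_j-b_j .
\]
The resulting algebra $T_j$ is isomorphic to $T_{j-1}[v_j\otimes 1]\otimes_kk[z_j]\langle t_j\rangle$, and so is quasi-isomorphic to $S_j$. Note that $t_j$ is even exactly when $v_j$ is odd.

In this way we obtain semifree $\Re$-modules $D_j=\Re\langle t_1,\dots,t_j\rangle$, with $D_0=\Re$ and $D=D_m$ a resolution of $\Delta$. Let $\partial_j$ be the $\Re$-linear derivation of $D$ which lowers the exponent of $t_j$ by one, so that $\partial_j(t_j^{(a)})=t_j^{(a-1)}$. Writing $d_0$ for the differential coming from $\Re$, we have
\begin{equation}\label{eq:differential}
d=d_0+\textstyle\sum_jz_j\partial_j .
\end{equation}

\begin{lem}\label{lem:odd}
If $V=V^\odd$ then $\Re\in\thick(\Delta)$.
\end{lem}
\begin{proof}
The elements $z_1,\dots,z_j$ do not involve $t_j$, so $\partial_j$ is a chain map on $D_j$. It is surjective with kernel $D_{j-1}$. Hence $D_{j-1}\in\thick(D_j)$ for each $j$.
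\end{proof}

In general the $\partial_j$ are not chain maps on $D$. In positive characteristic this is cured by taking powers.

\begin{lem}\label{lem:charp}
Suppose that $\operatorname{char}k=p>0$. For $q$ a large enough power of $p$, the operators $\chi_j=\partial_j^{\,q}$ with $t_j$ even are commuting chain maps on $D$. Their joint kernel is a non-zero compact object of $\thick(\Delta)$.
\end{lem}
\begin{proof}
Take $q$ larger than every divided power exponent occurring in $z_1,\dots,z_m$. Being a $p$-power of an even derivation, $\chi_j$ is a derivation, and it kills each $z_i$. It also commutes with $d_0$ and with each $\partial_i$. So it is a chain map by \eqref{eq:differential}.

Relabel these operators as $\chi_1,\dots,\chi_r$, and let $C_i\subseteq D$ be the joint kernel of the first $i$ of them. It is the semifree submodule spanned by the monomials whose exponents in the corresponding $i$ variables are less than $q$. Up to shift there are exact sequences
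\begin{equation}\label{eq:kernels}
0\longrightarrow C_i\longrightarrow C_{i-1}\xrightarrow{\ \chi_i\ }C_{i-1}\longrightarrow0,
\end{equation}
with $C_0=D$. Thus $C_r$ lies in $\thick(\Delta)$, and it is compact because it has a finite basis. If $H(C_{i-1})\neq0$ then $\chi_i$ is not a quasi-isomorphism, since it has non-zero degree and $C_{i-1}$ is bounded on one side. By induction $H(C_r)\neq0$.
\end{proof}

In characteristic zero we instead reduce to Lemma~\ref{lem:odd}. Topologically, we map a wedge of odd spheres onto the odd homotopy groups and take a finite stage of the resulting tower of fibrations. A similar device appears in \cite{Mat}.

\begin{lem}\label{lem:char0}
Suppose that $\operatorname{char}k=0$. There is a map of commutative dg algebras $R\to R'$ such that $R'$ is compact over $R$ and has a minimal model on finitely many generators, all of them odd.
\end{lem}
\begin{proof}
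Let $A=k\oplus V^\odd$, with zero differential and trivial products. Since $d(V)\subseteq(V)^2$, the projection $R\to A$ is a map of dg algebras. The algebra $\Ext_A(k,k)$ is a tensor algebra on even classes. So by \eqref{eq:lie} the minimal model $k[Z]$ of $A$ has only odd generators.

Lift $R\to A$ along the surjective quasi-isomorphism $k[Z]\to A$. The induced map $V\to Z$ on indecomposables is injective on $V^\odd$, and is zero on $V^\ev$ by parity. Now factor the lift through a minimal relative model
\[
R\longrightarrow R\otimes_kk[W]\xrightarrow{\ \simeq\ }k[Z],
\]
with $W$ finite dimensional in each degree. The linear part of the differential is a map $\delta\colon W\to V$, and the complex $(V\oplus W,\delta)$ of indecomposables is quasi-isomorphic to $Z$. (For these facts see \cite[Section~14]{FHT} in the cochain case and \cite{Avr84} in the chain case.) It follows that the image of $\delta$ is $V^\ev$ and that its kernel embeds in $Z$. Hence $W$ is concentrated in odd degrees.

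Let $W'$ be the part of $W$ in degrees at most $n$, where $n$ is large enough that $\delta(W')=V^\ev$. Then $R'=R\otimes_kk[W']$ is a sub dg algebra. It is semifree of finite rank over $R$, because $W'$ is odd and finite dimensional. Its minimal model is generated by the homology of $(V\oplus W',\delta)$, which is odd and finite dimensional.
\end{proof}

\begin{prop}\label{prop:diagonal}
If $V$ is finite dimensional then $\Delta$ is virtually small in $\sfD(\Re)$.
\end{prop}
\begin{proof}
In positive characteristic this is Lemma~\ref{lem:charp}. In characteristic zero take $R'$ as in Lemma~\ref{lem:char0}. By Lemma~\ref{lem:odd} we have $R'\otimes_kR'\in\thick(R')$ as $R'$-bimodules, and hence as $\Re$-modules. The action of $\Re$ on $R'$ factors through $R$, over which $R'$ is compact, so $R'\in\thick(\Delta)$. Finally, $R'\otimes_kR'$ is a non-zero compact $\Re$-module.
\end{proof}

\section{Characterization of complete intersections}

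We return to an arbitrary minimal model $R=k[V]$ and put the pieces together.

\begin{thm}\label{thm:main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $V$ is finite dimensional;
\item[(ii)] $\Delta$ is virtually small in $\sfD(\Re)$;
\item[(iii)] every finite $R$-module is proxy-small;
\item[(iv)] $k$ is virtually small, and so is $\kos\alpha$ for each non-zero homogeneous $\alpha\in L^\ev$.
\end{itemize}
If $H(R)$ is finite dimensional then they are also equivalent to each of:
\begin{itemize}
\item[(v)] $\Delta$ is proxy-small in $\sfD(\Re)$;
\item[(vi)] $\Ext_R(k,k)$ has polynomial growth;
\item[(vii)] the category of finite modules has a smallest non-zero thick subcategory.
\end{itemize}
\end{thm}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{prop:diagonal}, and (iii)$\Rightarrow$(iv) is clear.

Assume (ii). Let $C$ be a non-zero compact object of $\thick(\Delta)$ and let $M$ be a non-zero finite module. Then $C\otimes_RM$ lies in $\thick(M)$. It also lies in $\thick(R\otimes_kM)=\thick(R)$, so it is compact. To see that it is non-zero, note that $k\otimes_RC$ is a compact $R$-module, which is non-zero since $k\otimes_RC\otimes_Rk\neq0$. By Lemma~\ref{lem:hopkins} it builds $k$. So if $C\otimes_RM$ were zero then $k\otimes_RM$ would be too, which is not the case. Thus $M$ is virtually small, and (iii) follows from Lemma~\ref{lem:hopkins}.

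Assume (iv), and let $K$ be a non-zero compact object of $\thick(k)$. Each $\thick(\kos\alpha)$ contains a non-zero compact object, and hence contains $K$ by Lemma~\ref{lem:hopkins}. Theorem~\ref{thm:intersection} then gives
\[
\dim V^\odd=\dim L^\ev<\level K<\infty,
\]
and (i) follows from Lemma~\ref{lem:even}.

Now suppose that $H(R)$ is finite dimensional. Then $\Delta$ is a finite $\Re$-module, so (ii) and (v) are equivalent by Lemma~\ref{lem:hopkins}. Moreover $R\in\thick(k)$, so Lemma~\ref{lem:even} shows that (i) holds as soon as $L^\ev$ is finite dimensional. The equivalence of (i) and (vi) now follows from \eqref{eq:lie} and the Poincar\'e--Birkhoff--Witt theorem.

If (iii) holds then every non-zero thick subcategory of $\thick(k)$ contains $R$, by Lemma~\ref{lem:hopkins}, and (vii) follows. If (vii) holds then some non-zero object lies in every $\thick(\kos\alpha)$. So $L^\ev$ is finite dimensional by Theorem~\ref{thm:intersection}, and (i) holds.
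\end{proof}

The same argument shows that when these conditions fail, they fail badly.

\begin{cor}\label{cor:span}
Suppose that $H(R)$ is finite dimensional and is non-zero in at most $c+1$ degrees. Then the homogeneous $\alpha\in L^\ev$ for which $\kos\alpha$ is virtually small span a subspace of dimension at most $c$.
\end{cor}
\begin{proof}
For each such $\alpha$ we have $R\in\thick(\kos\alpha)$, by Lemma~\ref{lem:hopkins}. Since $\level R\leq c+1$, we conclude by Theorem~\ref{thm:intersection}.
\end{proof}

\begin{slogan}
Proxy-smallness is all or almost nothing. If $H(R)$ is finite dimensional, then either every finite module is proxy-small, or $L^\ev$ is infinite dimensional and $\kos\alpha$ fails to be proxy-small for every $\alpha$ outside a finite dimensional subspace.
\end{slogan}

Let us spell out what this says about spaces. For $X$ simply connected and of finite type, the minimal model of $C^*(X;\QQ)$ is generated by the dual of $\pi_*(X)\otimes\QQ$. A finite complex is called rationally elliptic if this space is finite dimensional.

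\begin{cor}\label{cor:spaces}
For a simply connected finite complex $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is rationally elliptic;
\item[(ii)] $C^*(X;\QQ)$ is proxy-small over $C^*(X\times X;\QQ)$;
\item[(iii)] every finite $C^*(X;\QQ)$-module is proxy-small.
\end{itemize}
If they fail then, for all large enough odd $n$, no rationally essential map $S^n\to X$ makes $C^*(S^n;\QQ)$ a proxy-small $C^*(X;\QQ)$-module.
\end{cor}
\begin{proof}
The equivalence is Theorem~\ref{thm:main}. A rationally essential map from an odd sphere defines a non-zero $\alpha\in L^\ev$, and the cochains on the sphere are then a shift of $\kos\alpha$. So the last assertion follows from Corollary~\ref{cor:span}.
\end{proof}

\begin{rem}
Conditions (ii), (iii), (v), (vi), and (vii) of Theorem~\ref{thm:main} depend only on the underlying associative dg algebra. By Anick \cite{Ani}, for a simply connected finite complex $X$ and all sufficiently large primes $p$, the dg algebra $C^*(X;\FF_p)$ has a commutative model. So these conditions are equivalent for $C^*(X;\FF_p)$ at all such primes.
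\end{rem}

\section{Local rings}

We now explain what the preceding results say about an ordinary commutative noetherian local ring $A$, with residue field $k$. The ring need not contain a field.

Let $K$ be the Koszul complex on a minimal generating set of the maximal ideal. It is linked by quasi-isomorphisms of dg algebras to a minimal model $k[V]$, in the chain case. Restriction along $A\to K$ identifies its Lie algebra $L$ with $\pi^{\geq2}(A)$, the part of the homotopy Lie algebra of $A$ in degrees at least two. Moreover, $V$ is finite dimensional if and only if $A$ is complete intersection. For all of this see \cite[Sections~7 and~10]{Avr98} and \cite{Avr84}. The homology of $K$ is finite dimensional and lies in degrees $0$ to $c$, where $c=\operatorname{edim}A-\operatorname{depth}A$ is the codepth.

\begin{lem}\label{lem:ascent}
Let $M$ be a dg $K$-module. If $P\in\thick(M)$ in $\sfD(A)$, then $K\otimes_AP\in\thick(M)$ in $\sfD(K)$.
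\end{lem}
\begin{proof}
It is enough to show that $K\otimes_AM\cong(K\otimes_AK)\otimes_KM$ lies in $\thick(M)$ over $K$. Now $K\otimes_AK$ is an exterior algebra over $K$ on the cycles $w\otimes1-1\otimes w$, where $w$ runs over the Koszul variables. The powers of the ideal these cycles generate give a finite filtration of $K\otimes_AK$ by bimodules, whose subquotients are finite sums of shifts of $K$.
\end{proof}

\begin{cor}\label{cor:local}
Let $A$ be a commutative noetherian local ring of codepth $c$.
\begin{itemize}
\item[(i)] The homogeneous $\alpha\in\pi^{\ev}(A)$ for which $\kos\alpha$ is virtually small in $\sfD(A)$ span a subspace of dimension at most $c$.
\item[(ii)] If $A$ is not complete intersection, then no non-zero complex lies in $\thick(\kos\alpha)$ for all non-zero homogeneous $\alpha\in\pi^\ev(A)$.
\end{itemize}
\end{cor}
\begin{proof}
Each $\kos\alpha$ is restricted from $K$. The functor $K\otimes_A-$ preserves compact objects, and it kills no non-zero complex with finitely generated homology. So by Lemma~\ref{lem:ascent}, if $\kos\alpha$ is virtually small over $A$ then it is virtually small over $K$. Thus (i) follows from Corollary~\ref{cor:span}.

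If $A$ is not complete intersection then $L^\ev$ is infinite dimensional, by Lemma~\ref{lem:even}. Given a non-zero complex $P$ as in (ii), the non-zero finite $K$-module $K\otimes_AP$ would lie in every $\thick(\kos\alpha)$. This contradicts Theorem~\ref{thm:intersection}.
\end{proof}

\begin{rem}
The bound in (i) is attained by complete intersections. Either part recovers the theorem of Pollitz \cite{Pol}. The earlier arguments show that at least one member of a finite list of test objects, built from degree two data, is not proxy-small \cite{Pol,BILP,BGP22}. Part (i) shows that, when $A$ is not complete intersection, every non-zero class of large enough even degree gives such an object, and by \cite{Hal87} there are non-zero classes in every degree.
\end{rem}

\section{A perspective on finite generation}

It is asked in \cite[Section~7]{BIS} whether proxy-smallness of $\Delta$ implies finite generation of the Hochschild cohomology $\HH^*(R)=\Ext_{\Re}(\Delta,\Delta)$. With Theorem~\ref{thm:main} in hand we can give an answer, and it depends on the characteristic.

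\begin{thm}\label{thm:hh}
Suppose that $\operatorname{char}k>0$, that $H(R)$ is finite dimensional, and that $\Delta$ is proxy-small. Then $\HH^*(R)$ is a finitely generated algebra, and $\Ext_R(M,N)$ is a finitely generated module over it for all finite modules $M$ and $N$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} the space $V$ is finite dimensional, so we have the operators $\chi_1,\dots,\chi_r$ of Lemma~\ref{lem:charp}. They define classes in $\HH^*(R)$. Let $B$ be a finite $\Re$-module and set $E_i=\Ext_{\Re}(C_i,B)$, where the $C_i$ are as in \eqref{eq:kernels}. Each $E_i$ is a graded $k[\chi_1,\dots,\chi_r]$-module. With the grading chosen so that the $\chi_j$ have positive degree, it is bounded below.

The module $E_r$ is finite dimensional, since $C_r$ is compact. The sequences \eqref{eq:kernels} give embeddings of $E_{i-1}/\chi_iE_{i-1}$ into $E_i$. So by descending induction and the graded Nakayama lemma, each $E_i$ is finitely generated over $k[\chi_1,\dots,\chi_r]$. This applies in particular to $E_0=\Ext_{\Re}(\Delta,B)$. Now take $B=\Delta$ and $B=\Hom_k(M,N)$.
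\end{proof}

\subsection*{Characteristic zero is different}

Taking $p$th powers was essential above. Without them the conclusion fails already for an algebra of dimension eight.

\begin{ex}\label{ex:heisenberg}
Let $k=\QQ$ and let $R$ be the exterior algebra on $x,y,z$, with $dx=dy=0$ and $dz=xy$. We may give the generators homological degrees $1,1,3$ or cohomological degrees $3,3,5$. In the second case $R$ is the model of an $S^5$-bundle over $S^3\times S^3$. The diagonal is proxy-small by Lemma~\ref{lem:odd}. We claim that $\HH^*(R)$ is not finitely generated.

The algebra $R$ is the Chevalley--Eilenberg algebra of the Heisenberg Lie algebra $L$, which has a basis $X,Y,Z$ of even elements with $[X,Y]=Z$ central. Put $U=U(L)$. By Koszul duality \cite{FMT} there is an isomorphism of algebras
\[
\HH^*(R)\cong\bigoplus_{s=0}^3H^s(L;U),
\]
where $L$ acts on $U$ by commutators. The summand with $s=0$ is the centre $k[Z]$ of $U$, and the summands with $s>0$ form a nilpotent ideal. So if $\HH^*(R)$ were finitely generated, it would be a noetherian $k[Z]$-module.

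By Poincar\'e duality $H^3(L;U)\cong U/[L,U]$. Since $U/ZU$ is commutative and
\[
[X,X^aY^{b+1}Z^c]=(b+1)X^aY^bZ^{c+1},
\]
we have $[L,U]=ZU$. Thus $H^3(L;U)\cong k[X,Y]$ is infinite dimensional and is killed by $Z$. It is not a finitely generated $k[Z]$-module, which proves the claim.
\end{ex}

\begin{rem}
In this example no Koszul complex on $\Delta$ formed from finitely many Hochschild classes of the same sign of degree as $Z$ is compact. Otherwise the proof of Theorem~\ref{thm:hh} would apply. So proxy-smallness of the diagonal matches the growth condition of \cite{Gre}, but is strictly weaker than the existence of enough central operators. The self-maps in Lemma~\ref{lem:odd} are only defined one after another.
\end{rem}

Our proof of Theorem~\ref{thm:intersection} depends on the subalgebras $R_n$, whose $\Ext$ algebras are noetherian. We know of no substitute for these in the absence of a strictly commutative model. This leaves the following problem.

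\begin{qn}
Let $X$ be a simply connected finite complex and let $p$ be any prime. If every finite $C^*(X;\FF_p)$-module is proxy-small, does $H_*(\Omega X;\FF_p)$ have polynomial growth?
\end{qn}

\end{document}
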